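\documentclass{article}

\title{Ground state and stability of a layer of charged clusters below the surface of liquid helium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charged clusters held below a helium surface repel each other through their charges and self-consistently induced dipoles, and attract each other through the deformation of the surface. We find explicit conditions under which the triangular crystal has the lowest energy among all arrangements of such a layer. The result is exact in fields up to about 2.3 kV/cm and has an exponentially small error in stronger fields. A converse bound fixes the critical pressing force, to leading order, within a factor 1.18. Micron-sized clusters form a stable crystal far above the usual critical field of a charged helium surface. As the ratio of temperature to interaction energy decreases, their scattering pattern approaches the Bragg rings uniformly in the number of clusters.
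\end{abstract}

\textbf{1}. Dyugaev, Grigoriev and Wyder \cite{DGW} proposed to build a directly observable Wigner crystal from large charged clusters, pressed to the helium surface from below by an electric field. For ice clusters in a field of 5 kV/cm they estimated a dipole energy of 300 K and, from an empirical rule, a melting temperature of 3 K. They tested the stability of the layer only against van der Waals forces. Charged particles have since been trapped and imaged under the surface \cite{Mor}.

Particles that press on a liquid surface also attract each other over the capillary length. For this reason a weakly charged helium surface becomes unstable at about 2.8 kV/cm \cite{GC}. Haque, Paul and Pankov \cite{HPP} described this attraction by a pair potential and compared two lattices numerically. For colloids with dipole repulsion the corresponding collapse was studied in mean-field theory \cite{DOD}. These works treat small perturbations or selected structures, and so do not determine the ground state.

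For pure repulsion the ground state is now known. Following the method of Cohn and Kumar \cite{CK}, the preprints \cite{OAI} prove that the triangular lattice is optimal for every pair potential that is a positive mixture of Gaussians. Neutralizing backgrounds are treated in \cite{PS,LR}, and uniqueness in \cite{FP,MS}. The cluster layer lies outside this class for two reasons. Induced dipoles do not interact pairwise, and in the strong fields of \cite{DGW} the capillary term makes the Gaussian weight negative.

Here both effects are included. We take the auxiliary functions of \cite{OAI} as given, and derive from them a lower bound on the energy of an arbitrary density modulation in a polarizable layer. This gives a criterion of global stability, and we show that it is nearly necessary. The example of \cite{DGW} turns out to be unstable. We give a stable one whose interaction energy is eight times larger, and we extend the result to nonzero temperatures.

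\medskip

\textbf{2}. Consider $N$ identical clusters of radius $R$ and charge $Q$ at a common depth, held there by the forces described in \cite{DGW}. In a vertical field $E$ each cluster pushes the surface up with the force
$$
F=QE-\frac{4\pi}{3}R^3(\rho_B-\rho_h)g>0,
$$
where $\rho_B$ and $\rho_h$ are the densities of the cluster and of helium. Minimizing over small deformations of the surface gives the pair potential \cite{HPP}
\begin{equation}
W(r)=\frac{Q^2}{r}-\frac{F^2}{2\pi\sigma}K_0(\kappa r),\qquad
\hat W(q)=\frac{2\pi Q^2}{q}-\frac{F^2}{\sigma(q^2+\kappa^2)}. \label{W}
\end{equation}
Here $\sigma$ is the surface tension, $\kappa^2=\rho_hg/\sigma$, and the hat denotes the Fourier transform. The vertical dipole moments $p_i$ adjust to the positions $\vec r_i$, so the energy is
\begin{equation}
U=\sum_{i<j}W(r_{ij})+\min_{p}\left[\sum_i\left(\frac{p_i^2}{2\alpha}-Ep_i\right)+\sum_{i<j}\frac{p_ip_j}{r_{ij}^3}\right],\qquad r_{ij}\ge 2R, \label{U}
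\end{equation}
with $\alpha=R^3(\varepsilon_B-\varepsilon_h)/(\varepsilon_B+2\varepsilon_h)$. We assume $2\alpha\le R^3$, that is, $\varepsilon_B\le4\varepsilon_h$. For more polarizable clusters, $R$ in (\ref{U}) and in the bounds below should be read as an exclusion radius $(2\alpha)^{1/3}$.

Let $\Lambda$ be the triangular lattice with spacing $a\ge3R$ and density $n=2/(\sqrt3a^2)$. Its vectors are $\vec l$ and its reciprocal vectors are $\vec G$, the shortest of length $G_1=4\pi/(\sqrt3a)$. We use a periodic cell of area $A=N/n$ whose periods belong to $\Lambda$. All sums include the periodic images, and a uniform background cancels the $q=0$ part of $W$. The energy (\ref{U}) of $\Lambda$ is denoted by $U_\Lambda$.

Equation (\ref{U}) defines our model. It omits corrections in $\varepsilon_h-1$ and in $2\pi Qn/E$. It also omits horizontal dipoles, higher multipoles and the van der Waals forces between clusters, which at the distance $a$ are suppressed by powers of $R/a$.

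We shall use the notation
$$
b=\sum_{\vec l\ne0}\frac1{l^3}=\frac{11.034}{a^3},\qquad p_0=\frac{\alpha E}{1+\alpha b},\qquad \beta=\frac1\alpha-\frac b2,
$$
$$
V_e=\frac{Q^2}{a},\qquad V_d=\frac{p_0^2}{a^3},\qquad \rho_{\vec q}=\sum_i\exp(-i\vec q\cdot\vec r_i),\qquad q_1=\frac{F^2}{\sqrt{2\pi}\,\sigma Q^2}.
$$
Thus $p_0$ is the dipole moment in the crystal. Our assumptions give $\beta>0.89/\alpha$. The resistance of the dipoles to a density modulation is measured by
\begin{equation}
Y(q)=\frac{p_0^2\,k(q)}{1+k(q)/[\pi R^2\beta\chi^2(qR)]},\qquad
k(q)=\left[\frac{3b}{2n}-2\pi q\right]_+ . \label{Y}
\end{equation}
Here $\chi(x)=2J_1(x)/x$, $[x]_+=\max(x,0)$, $3b/2n=14.33/a$, and $Y=0$ wherever $k=0$. The following statements hold for every $N$. They are proved in the Appendix.

\medskip

(A) {\it If
\begin{equation}
F^2\le\sqrt{8\pi{\rm e}}\;\sigma\kappa Q^2\approx8.27\,\sigma\kappa Q^2, \label{A}
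\end{equation}
then $U\ge U_\Lambda$ for all positions of the clusters. Equality holds only for a triangular lattice.}

\medskip

(B) {\it Suppose that $q_1\le G_1$ and that
\begin{equation}
\Phi_-(q)\equiv\hat W(q)+Y(q)-\frac{\gamma Q^2}{\sqrt n}\ge0\quad\mbox{for }0<q<q_1, \label{Phim}
\end{equation}
where $\gamma=1.9605\ldots$ is the Madelung constant. Then, for all positions of the clusters,}
\begin{equation}
U-U_\Lambda\ge\frac1{2A}\sum_{0<q<q_1}\Phi_-(q)|\rho_{\vec q}|^2-N\eta,\qquad
\eta=2V_e\exp(-G_1^2/q_1^2). \label{B}
\end{equation}

(C) {\it The lattice is not even a local minimum of $U$ if some wave vector of the cell with $0<q\le1/a$ satisfies}
\begin{equation}
\Phi_+(q)\equiv\hat W(q)+\frac{33\,b}{16\,n}p_0^2+40\left(Q^2a+\frac{F^2a^2}{\sigma}\right)<0. \label{Phip}
\end{equation}

\medskip

Although (\ref{B}) looks like a harmonic approximation, it applies to displacements of any size. It covers other lattices, defects, stripes and dense droplets alike.

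Conditions (\ref{Phim}) and (\ref{Phip}) almost meet. Define
\begin{equation}
F_c^2(y)=\sigma\min_{q>0}\,(q^2+\kappa^2)\left(\frac{2\pi Q^2}{q}+\frac{y\,p_0^2}{a}\right). \label{Fc}
\end{equation}
The minimum lies at $q\le\kappa$. In a large cell, to leading order in $q_1a$ and $R/a$, statement (B) applies for $F<F_c(14.33)$ and statement (C) for $F>F_c(19.71)$. The two values of $y$ are in the ratio $11/8$, so the two forces differ by at most a factor $\sqrt{11/8}<1.18$.

There are two limiting cases. For small clusters the dipole term in (\ref{Fc}) is negligible, and both bounds give $F_c^2=4\pi\sigma\kappa Q^2$. At $T\approx1$ K we take $\sigma=0.35$ dyn/cm and $\rho_h=0.145$ g/cm$^3$, so that $\kappa=20$ cm$^{-1}$. The threshold is then $F/Q=2.8$ kV/cm, in agreement with \cite{GC}, and the exact statement (A) reaches 2.3 kV/cm.

For large clusters this limit on the field is lifted. Indeed, $F_c^2(y)\ge y\rho_hg\,p_0^2/a$, while $p_0\approx\alpha E$ and $F\le QE$ for clusters denser than helium. The field therefore cancels, and to the same order the crystal is stable whenever
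\begin{equation}
a<14.3\,\rho_hg\,\alpha^2/Q^2. \label{astar}
\end{equation}
The field is then restricted only by the requirement that $q_1a$ be small.

Let us apply the full inequalities to singly charged ice clusters, with $\rho_B=0.93$ g/cm$^3$. The example of \cite{DGW} has $R\approx0.5\,\mu$m, $a=5\,\mu$m and $E=5$ kV/cm, so $F=7.6\cdot10^{-9}$ dyn. We first keep their values $\varepsilon_B=80$ and $T=3$ K, where $\sigma\approx0.22$ dyn/cm and $\rho_h=0.141$ g/cm$^3$. At $q=14$ cm$^{-1}$ the Coulomb, capillary, dipole and remainder terms of (\ref{Phip}) give
$$
\Phi_+=(1.04-3.18+1.68+0.07)\cdot10^{-19}\ {\rm erg\,cm^2}<0.
$$
This crystal is therefore unstable in a cell of centimetre size. Moreover, at helium temperatures the orientational polarization of ice is frozen and $\varepsilon_B\approx3.2$, or $\alpha=0.40R^3$. The stabilizing dipole term is then six times smaller.

Now take this realistic value of $\alpha$ together with
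\begin{equation}
R=1\,\mu{\rm m},\qquad a=8\,\mu{\rm m},\qquad E=10\ {\rm kV/cm}. \label{ex}
\end{equation}
With the constants for 1 K we get $F=1.28\cdot10^{-8}$ dyn, $p_0^2=1.75\cdot10^{-22}$ erg\,cm$^3$, $q_1=810$ cm$^{-1}$ and $G_1=9070$ cm$^{-1}$. The two terms of (\ref{Phim}) proportional to $Q^2$ have a positive sum for $q<4300$ cm$^{-1}$. In units of $10^{-18}$ erg\,cm$^2$, the capillary term is at most $1.15$ in magnitude, and the decreasing function $Y$ still equals $1.9$ at $q_1$. Hence (B) holds, with
\begin{equation}
V_d\approx2500\ {\rm K},\qquad V_e\approx2\ {\rm K},\qquad\eta<10^{-50}\ {\rm K}. \label{est}
\end{equation}
The field in (\ref{ex}) is 3.5 times the critical field for point charges.

Statement (B) holds here even if $F^2$ is doubled, which makes $q_1=1620$ cm$^{-1}$. For $q\le\kappa$ one then has $Y\ge2.53>2.31$. For $\kappa\le q\le q_1$ one has $Y\ge1.23>1.16$. Such a margin allows us to pass to nonzero temperature. Let $V=V_e+V_d$, set $k_B=1$, and let $\langle\ldots\rangle$ be the classical Gibbs average for the energy (\ref{U}).

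\medskip

(D) {\it Suppose that $T\le V/31$, and that the hypothesis of (A) or (B) holds with $F^2$ replaced by $2F^2$. Let $\eta'$ be the corresponding error, which is zero in case (A), and put
$$
\epsilon=[\,T\ln(27V/T)+\eta'\,]/V.
$$
Then for every continuous function $\psi$ of bounded support
\begin{equation}
\frac1{N^2}\sum_{\vec q\ne0}\psi(q/G_1)\langle|\rho_{\vec q}|^2\rangle\longrightarrow\sum_{\vec G\ne0}\psi(G/G_1)\qquad\mbox{as }\epsilon\to0, \label{D}
\end{equation}
uniformly in $N$ and in all other parameters.}

\medskip

The left side of (\ref{D}) is the angle-integrated intensity in a scattering experiment. It concentrates on the Bragg rings of the triangular lattice, with their full weights. For the parameters (\ref{ex}) the rings can be probed with visible light, and $\epsilon\approx5\cdot10^{-3}$ at 1 K.

Statement (D) gives no rate of convergence, and it does not prove long-range order or a sharp melting transition. For the melting point we have only estimates. The rule $T_m\approx V/100$ used in \cite{DGW} gives 25 K for (\ref{ex}), in place of 3 K. The criterion $p_0^2(\pi n)^{3/2}/T_m\approx60$ known for dipoles \cite{KV} gives ten times more. By either estimate the crystal outlasts the liquid that carries it.

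All our statements concern a single layer of separate clusters. Real clusters could lower their energy by sticking together or by stacking along the field. Balancing the dipole force against $F$ gives a stacking barrier of order $(p_0^2F^3)^{1/4}$, which is $3\cdot10^4$ K for (\ref{ex}). The barrier against lateral contact, of order $p_0^2/(2R)^3$, is higher still.

Finally, the limit $\alpha,R\to0$ describes classical electrons or ions at the surface. Statement (A) then excludes, at every density and below 2.3 kV/cm, the square lattice of \cite{HPP} and every other competing structure. For $\kappa a\ll1$, statement (B) extends this conclusion, within the error $\eta$, to the instability field of \cite{GC}.

\appendix

\bigskip

{\large Appendix.}

\medskip

Here we prove statements (A)--(D). A prime on a lattice sum omits the zero vector. A prime on a sum over $i,j$ and the images omits the term of a cluster with itself. Let
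$$
\varphi_s(r)=\frac{\exp(-r^2/4s)}{4\pi s},\qquad \hat\varphi_s(q)={\rm e}^{-sq^2}.
$$
The potentials have the representations
\begin{equation}
\frac1{r^3}=\sqrt\pi\int_0^\infty\frac{\varphi_s\,ds}{s^{3/2}},\qquad
W=\int_0^\infty w\varphi_s\,ds,\qquad
w(s)=\frac{2\sqrt\pi Q^2}{\sqrt s}-\frac{F^2}{\sigma}{\rm e}^{-\kappa^2s}. \label{mix}
\end{equation}
We use the following theorem of \cite{OAI}, rescaled to the density $n$. Its proof is computer assisted, and its authors report a formal verification. {\it For every $s>0$ there is a real radial Schwartz function $f_s$ such that $f_s\le\varphi_s$ and $\hat f_s\ge0$ everywhere, $f_s(\vec l\,)=\varphi_s(\vec l\,)$ for $\vec l\ne0$, and $\hat f_s(\vec G)=0$ for $\vec G\ne0$.} No other property of $f_s$ is needed.

\medskip

{\it A weighted inequality.} Put
$$
\theta(s)={\sum}'{\rm e}^{-sG^2},\qquad c(s)={\sum}'(sG^2-1){\rm e}^{-sG^2},\qquad t_s(n)={\sum}'\varphi_s(l).
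$$
Poisson summation gives $t_s=n(1+\theta)-\varphi_s(0)$. Keep $f_s$ fixed and dilate the lattice to a density $n'$. The two sign conditions give $t_s(n')\ge n'\hat f_s(0)-f_s(0)$, with equality at $n'=n$. The right side is thus the tangent to $t_s$ at $n$. Since $G^2\propto n$,
\begin{equation}
\hat f_s(0)=\partial t_s/\partial n=1-c,\qquad f_s(0)=\varphi_s(0)-n(\theta+c). \label{f0}
\end{equation}
(Such values at the origin were discussed for dimensions 8 and 24 in \cite{CM}.) The function $\varphi_s-f_s$ is nonnegative, so its Fourier transform is largest at $q=0$, where it equals $c$. Hence $c\ge0$ and
\begin{equation}
\hat f_s(q)\ge[{\rm e}^{-sq^2}-c(s)]_+ . \label{slack}
\end{equation}
Also $f_s(0)\ge0$, because $\hat f_s\ge0$, and therefore $t_s\le n$.

Take weights $p_i\ge0$ with mean $\bar p$, mean square $\overline{p^2}$ and variance $v$. Let $P_{\vec q}=\sum_ip_i\exp(-i\vec q\cdot\vec r_i)$. Apply Poisson summation to the inequality $\sum'p_ip_j(\varphi_s-f_s)(r_{ij})\ge0$ and divide by $Nn$. With (\ref{f0}) and (\ref{slack}) this gives
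\begin{equation}
X_s\equiv\frac1{N^2}\sum_{\vec q\ne0}{\rm e}^{-sq^2}|P_{\vec q}|^2-\theta\,\overline{p^2}-cv
\ \ge\ \frac1{N^2}\sum_{\vec q\ne0}[{\rm e}^{-sq^2}-c]_+|P_{\vec q}|^2. \label{X}
\end{equation}
Poisson summation for $\varphi_s$ alone gives the identity
\begin{equation}
\frac1N{\sum}'p_ip_j\varphi_s(r_{ij})=nX_s+t_s\overline{p^2}-n\frac{\partial t_s}{\partial n}\,v. \label{id}
\end{equation}
We write $D_s$ for the value of $X_s$ when all $p_i=1$. We also split $U-U_\Lambda=\Delta_W+\Delta_d$ according to the two terms of (\ref{U}).

\medskip

{\it The dipole energy.} We first check that the actual moments are nonnegative. The function $r^{-3}$ is subharmonic in the plane, and the discs of radius $R$ around the clusters do not overlap. Replacing each term by its mean over a disc, we get
$$
\sum_{j\ne i}\frac1{r_{ij}^3}<\frac1{\pi R^2}\int_{r>R}\frac{d^2r}{r^3}=\frac2{R^3}\le\frac1\alpha .
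$$
The quadratic form in (\ref{U}) is therefore positive definite. Its minimizer is the fixed point of the map $p_i\mapsto\alpha(E-\sum_{j\ne i}p_j/r_{ij}^3)$, which is a contraction of the cube $0\le p_i\le\alpha E$ into itself. So $p_i\ge0$. On the lattice $p_i=p_0$, and the dipole energy is $-NEp_0/2$.

Integrate (\ref{id}) with the weight $\sqrt\pi s^{-3/2}$. Then $t_s$ becomes $b$, and $n\,\partial t_s/\partial n$ becomes $3b/2$, since $b\propto n^{3/2}$. Completing the square in $\bar p$, we obtain
\begin{equation}
\Delta_d=\frac N2\left[\left(\frac1\alpha+b\right)(\bar p-p_0)^2+\beta v+n\sqrt\pi\int_0^\infty\frac{X_s\,ds}{s^{3/2}}\right]. \label{Dd}
\end{equation}
All three terms are nonnegative. With $\delta_i=p_i-p_0$, the first two contribute at least $\frac\beta2\sum_i\delta_i^2$. For the third we use (\ref{X}) and
$$
\sqrt\pi\int_0^\infty\left[(1-c)-(1-{\rm e}^{-sq^2})\right]\frac{ds}{s^{3/2}}=\frac{3b}{2n}-2\pi q .
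$$
It follows that the third term contributes at least $\frac1{2A}\sum_{\vec q\ne0}k(q)|P_{\vec q}|^2$.

Now spread each $\delta_i$ uniformly over its disc. The discs are disjoint, so Parseval's identity reads
\begin{equation}
\sum_i\delta_i^2=\frac{\pi R^2}{A}\sum_{\vec q}\chi^2(qR)\,|P_{\vec q}-p_0\rho_{\vec q}|^2. \label{Pars}
\end{equation}
Each $\vec q\ne0$ thus contributes to $2A\Delta_d$ at least $k|P_{\vec q}|^2+\pi R^2\beta\chi^2|P_{\vec q}-p_0\rho_{\vec q}|^2$. Minimizing this over $P_{\vec q}$ gives
\begin{equation}
\Delta_d\ge\frac1{2A}\sum_{\vec q\ne0}Y(q)|\rho_{\vec q}|^2 . \label{DdY}
\end{equation}

{\it Proof of (A).} By (\ref{mix}) and (\ref{id}),
\begin{equation}
\Delta_W=\frac{Nn}2\int_0^\infty w(s)D_s\,ds,\qquad D_s\ge0. \label{DW}
\end{equation}
The minimum of $s^{-1/2}{\rm e}^{\kappa^2s}$ is $\kappa\sqrt{2{\rm e}}$. Under (\ref{A}), therefore, $w>0$ except possibly at one point, where it vanishes. Hence $\Delta_W\ge0$, and $\Delta_d\ge0$ by (\ref{Dd}).

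Equality requires $D_s=0$ for all $s$. By uniqueness of the Laplace transform, the pair distances then have the same multiplicities per cluster as in $\Lambda$. As in \cite{FP}, the rest is a packing argument. No distance is less than $a$, and a cluster has on average six neighbours at the distance $a$. Six is also the maximum, so every cluster is the centre of a regular hexagon of neighbours. The configuration is a triangular lattice.

\medskip

{\it Proof of (B).} Let $s_1=q_1^{-2}$. From (\ref{mix}),
\begin{equation}
2\sqrt\pi Q^2\left(s^{-1/2}-q_1/\sqrt2\right)\le w(s)\le2\sqrt\pi Q^2s^{-1/2}, \label{wb}
\end{equation}
so $w>0$ for $s<s_1$. In (\ref{DW}) we use the inequality (\ref{X}) for $s<s_1$, and the definition of $D_s$ for $s>s_1$. This yields
\begin{equation}
\Delta_W\ge\frac1{2A}\sum_{\vec q\ne0}\Psi(q)|\rho_{\vec q}|^2-\frac{Nn}2\int_{s_1}^\infty w\theta\,ds, \label{DW2}
\end{equation}
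$$
\Psi(q)=\int_0^{s_1}w\,[{\rm e}^{-sq^2}-c]_+\,ds+\int_{s_1}^\infty w\,{\rm e}^{-sq^2}ds .
$$
For $q\ge q_1$ we drop the first integral. By (\ref{wb}) and Jensen's inequality for the convex function $s^{-1/2}$,
$$
\Psi(q)\ge2\sqrt\pi Q^2\,\frac{{\rm e}^{-s_1q^2}}{q^2}\left[(s_1+q^{-2})^{-1/2}-\frac{q_1}{\sqrt2}\right]\ge0 .
$$
For $q<q_1$ we use $[x]_+\ge x$, $c\ge0$ and (\ref{wb}), and find
$$
\Psi(q)\ge\hat W(q)-2\sqrt\pi Q^2\int_0^\infty\frac{c\,ds}{\sqrt s}
=\hat W(q)+\sqrt\pi Q^2\int_0^\infty\left(\theta-\frac1{4\pi ns}\right)\frac{ds}{\sqrt s}.
$$
The equality follows from $c=-\frac{d}{ds}\left(s\theta-\frac1{4\pi n}\right)$ by integration by parts. The last term, multiplied by $n$, is the Madelung energy per particle, $-\gamma Q^2\sqrt n$ \cite{BM}. Thus $\Psi\ge\hat W-\gamma Q^2/\sqrt n$.

It remains to bound the last term of (\ref{DW2}). By (\ref{wb}),
$$
\frac n2\int_{s_1}^\infty w\theta\,ds\le\sqrt\pi\,nQ^2q_1{\sum}'G^{-2}{\rm e}^{-G^2/q_1^2}.
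$$
The shells have $G^2/G_1^2=1,3,4,7,\ldots$ with multiplicities $6,6,6,12,\ldots$ For $q_1\le G_1$ the sum is therefore less than $6.4\,G_1^{-2}\exp(-G_1^2/q_1^2)$. Since $n/G_1=1/(2\pi a)$, the right side is less than $\eta$. Adding (\ref{DdY}) to (\ref{DW2}) gives (\ref{B}).

\medskip

{\it Proof of (C).} Take the $x$ axis along $\vec q$, and shift the site $\vec l$ along $x$ by $u\cos ql_x$. Keep all moments equal to $p_0$. This can only overestimate $U$, and it is exact at $u=0$. To second order the energy changes by
$$
\frac{Nu^2}4{\sum}'(1-\cos ql_x)\,\partial_x^2\left(W+p_0^2r^{-3}\right)\Big|_{\vec r=\vec l}\ .
$$
We show that the sum is at most $nq^2\Phi_+(q)$. Over six vectors related by rotations through $60^\circ$, the means of $l_x^2$ and $l_x^4$ are $l^2/2$ and $3l^4/8$.

For the dipoles, $\partial_x^2r^{-3}=(15l_x^2/l^2-3)/l^5$. On each set of six vectors this quantity increases with $|l_x|$ and has a positive mean. The nonnegative quantity $q^2l_x^2/2-(1-\cos ql_x)$ also increases with $|l_x|$. By Chebyshev's sum inequality their product has a nonnegative mean. Hence
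$$
{\sum}'(1-\cos ql_x)\,\partial_x^2r^{-3}\le\frac{q^2}2\left(\frac{45}8-\frac32\right)b=\frac{33}{16}\,bq^2 .
$$
For a Gaussian, Poisson summation gives
$$
\frac1n{\sum}'(1-\cos ql_x)\,\partial_x^2\varphi_s=q^2{\rm e}^{-sq^2}+\zeta_s,\qquad
\zeta_s={\sum}'[h(\vec G+\vec q)-h(\vec G)],
$$
where $h(\vec k)=k_x^2{\rm e}^{-sk^2}$. Put $z=l^2/4s$ and use $\frac32z^2+z\le4{\rm e}^{z/2}$. The modulus of the left side is then at most
$$
\frac{q^2}{2n}{\sum}'\left(\frac32z^2+z\right)\varphi_s(l)\le\frac{4q^2t_{2s}}n\le4q^2 .
$$
So $|\zeta_s|\le5q^2$ for all $s$.

For $s\ge a^2$ we pair $\vec G$ with $-\vec G$, which turns $\zeta_s$ into a sum of second differences of $h$. On the segments involved, $k\ge G-1/a\ge0.86\,G$, so $sk^2>38s/a^2$. There $|\partial_{k_x}^2h|\le(2+10sk^2+4s^2k^4){\rm e}^{-sk^2}\le{\rm e}^{-sk^2/2}$. Summing over the shells gives $|\zeta_s|\le q^2{\rm e}^{-s/a^2}$. Since $|w|\le2\sqrt\pi Q^2s^{-1/2}+F^2/\sigma$, the two bounds yield
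$$
\int_0^\infty|w\zeta_s|\,ds\le40\,q^2\left(Q^2a+F^2a^2/\sigma\right).
$$
The term $q^2{\rm e}^{-sq^2}$ integrates to $q^2\hat W(q)$, and (C) follows.

\medskip

{\it Proof of (D).} We first bound the mean energy. As a trial state, place the clusters independently and uniformly in discs of radius $d\le a/20$ around the lattice sites, and symmetrize over the labels. Its entropy is $\ln N!+N\ln\pi d^2$, while the entropy of any state is at most $N\ln A$.

To bound the trial energy, set $p_i=p_0$. The relative displacement of two clusters is isotropic with mean square $d^2$. It raises their mean interaction by at most $d^2/4$ times the largest value of the Laplacian of the potential within its reach. This Laplacian is at most $9p_0^2/r^5+Q^2/r^3$, because the capillary term contributes negatively, and $r\ge0.9\,l$. With $\sum'l^{-5}=6.762/a^5$, the excess energy per cluster is at most
$$
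\frac{d^2}{8a^2}\left(\frac{9\cdot6.762}{0.9^5}V_d+\frac{11.034}{0.9^3}V_e\right)\le13V\frac{d^2}{a^2}.
$$
Choose $d^2=a^2T/(13V)$, which is allowed for $T\le V/31$. The Gibbs variational principle and $N!\ge(N/{\rm e})^N$ give
\begin{equation}
\frac{\langle U-U_\Lambda\rangle}N\le T+T\ln\frac{\rm e}{\pi nd^2}\le T\ln\frac{27V}T. \label{mean}
\end{equation}

Let $\Delta_e\ge0$ be the value of (\ref{DW}) at $F=0$. The energy is linear in $F^2$, so $U-U_\Lambda$ is the average of its values at $0$ and at $2F^2$. The hypothesis then gives $U-U_\Lambda\ge(\Delta_e+\Delta_d-N\eta')/2$. By (\ref{mean}),
$$
\langle\Delta_e\rangle+\langle\Delta_d\rangle\le2N\epsilon V .
$$
To prove uniformity it suffices to prove (\ref{D}) along an arbitrary sequence of systems with $\epsilon\to0$. We measure lengths in units of $a$. Passing to subsequences, we may assume that either $V_e\ge V/2$ or $V_d\ge V/2$ throughout.

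In the first case (\ref{DW}) gives $\int s^{-1/2}\langle D_s\rangle ds\to0$, with $D_s\ge0$. The Laplace transforms $N^{-2}\sum_{\vec q\ne0}{\rm e}^{-sq^2}\langle|\rho_{\vec q}|^2\rangle$ thus tend to $\theta(s)$ in the mean on compact intervals of $s>0$. They are monotone and $\theta$ is continuous, so they converge at every $s>0$. The continuity theorem for Laplace transforms of positive measures \cite{Feller} now gives (\ref{D}).

In the second case (\ref{Dd}) gives
$$
\frac1{Np_0^2}\sum_i\langle\delta_i^2\rangle\le\frac{8\epsilon}{\beta}\le9\alpha\epsilon,\qquad
\frac1{p_0^2}\int_0^\infty\frac{\langle X_s\rangle\,ds}{s^{3/2}}\to0 .
$$
In particular $\langle\overline{p^2}\rangle/p_0^2\to1$ and $\langle v\rangle/p_0^2\to0$. The same argument then proves (\ref{D}) with $P_{\vec q}/p_0$ in place of $\rho_{\vec q}$.

To return to $\rho_{\vec q}$, let $\psi(q/G_1)$ vanish for $q>q_m$. Apply (\ref{Pars}) with discs of radius $r=\min(R,1/q_m)$, for which $\chi\ge7/8$ at $q\le q_m$. We get
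$$
\frac1{N^2}\sum_{q\le q_m}\left\langle|P_{\vec q}/p_0-\rho_{\vec q}|^2\right\rangle\le\frac{12\,\alpha\epsilon}{\pi nr^2}.
$$
This tends to zero, because $\alpha\le R^3/2$ and $R\le1/3$. By the Cauchy--Schwarz inequality, replacing $P_{\vec q}/p_0$ by $\rho_{\vec q}$ does not change the limit, and (D) is proved.

\begin{thebibliography}{99}

\bibitem{DGW} A.M. Dyugaev, P.D. Grigoriev, P. Wyder, {\it Charged complexes at the surface of liquid helium}, arXiv:cond-mat/0210520.

\bibitem{Mor} P. Moroshkin et al., {\it Dynamics of the vortex-particle complexes bound to the free surface of superfluid helium}, arXiv:1810.00938.

\bibitem{GC} L.P. Gor'kov, D.M. Chernikova, JETP Lett. {\bf 18}, 68 (1973); Sov. Phys. Dokl. {\bf 21}, 328 (1976).

\bibitem{HPP} M. Haque, I. Paul, S. Pankov, {\it Structural transition of Wigner crystal on liquid substrate}, arXiv:cond-mat/0211648.

\bibitem{DOD} A. Dom\'{\i}nguez, M. Oettel, S. Dietrich, {\it Dynamics of colloidal particles with capillary interactions}, arXiv:1003.3437.

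\bibitem{CK} H. Cohn, A. Kumar, J. Amer. Math. Soc. {\bf 20}, 99 (2007).

\bibitem{OAI} OpenAI, {\it Universal optimality of the triangular lattice} (23 September 2026), Sec.~1.2; {\it An atomic certificate for triangular-lattice universal optimality} (26 September 2026), Theorem~1.2. Preprints, github.com/openai/math.

\bibitem{PS} M. Petrache, S. Serfaty, Proc. Amer. Math. Soc. {\bf 148}, 3047 (2020).

\bibitem{LR} D. Lee, A. Rose, {\it Universal optimality of renormalized jellium energies for completely monotone interactions}, arXiv:2612.24325.

\bibitem{FP} M. Faulhuber, P. Petersen, {\it Uniqueness of the hexagonal lattice's universal optimality}, arXiv:2611.06278.

\bibitem{MS} C.B. Muratov, T.M. Simon, {\it Wigner crystallization in the plane}, arXiv:2612.00414.

\bibitem{KV} R.K. Kalia, P. Vashishta, J. Phys. C {\bf 14}, L643 (1981).

\bibitem{CM} H. Cohn, S.D. Miller, {\it Some properties of optimal functions for sphere packing in dimensions 8 and 24}, arXiv:1603.04759.

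\bibitem{BM} L. Bonsall, A.A. Maradudin, Phys. Rev. B {\bf 15}, 1959 (1977).

\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.~II (Wiley, 1971), Sec.~XIII.1.

\end{thebibliography}

\end{document}
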